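\documentclass{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bb}{\mathbf{b}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Allelic partitions of exchangeable coalescents:\\
Gibbs rigidity, sufficiency and the role of the sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albuquerque, Mac\^edo and Ospina proved that Kingman's coalescent is the only
$\Lambda$-coalescent whose allelic partition is of Gibbs type, and that six individuals are
enough to see this. We prove the same rigidity for all exchangeable coalescents
($\Xi$-coalescents), with no condition on $\Xi$. In this class no universal sample size
exists: for every $N$, there are $\Xi$-coalescents whose samples of size $N$ follow exactly
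Pitman's two-parameter formula with a type in $(0,1)$. By contrast, for each $n\ge5$ the
number $K_n$ of alleles is sufficient for the mutation rate only under the Kingman and
star-shaped coalescents, and five cannot be replaced by four. We also answer two questions
on $\Lambda$-coalescents. A new individual is at least $m$ times as likely to join a given
block of size $m$ as a given singleton, and rigidity at size six has a short proof without
computer algebra.
\end{abstract}

\noindent\emph{MSC2020:} 60G09, 60J90; 92D15, 62B05.\\
\emph{Keywords:} $\Xi$-coalescent, allelic partition, Gibbs-type partition, Pitman sampling
formula, sufficient statistic.

\section{Introduction}\label{sec:intro}

Consider $n$ individuals whose ancestral lines follow a $\Xi$-coalescent
\citep{MS01,Schweinsberg00}, the general exchangeable coalescent, in which several groups of
lines may merge at the same instant. Each line mutates at rate $\theta/2$, always to a new
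allele. Grouping the individuals by allele gives a partition $\Pi_n$ of
$[n]=\{1,\dots,n\}$ with $K_n$ blocks, and these partitions are the restrictions of an
exchangeable partition $\Pi$ of $\N$. Kingman's coalescent, $\Xi=c\delta_0$, leads to the
sampling formula of \citet{Ewens72}. In that case $K_n$ is sufficient for $\theta$, and the
law of $\Pi_n$ given $K_n$ factorises over the blocks. We determine all exchangeable
coalescents with either property.

The factorisation is expressed by the Gibbs partitions of \citet{GP05}. Write
$(x)_m=x(x+1)\cdots(x+m-1)$. We say that $\Pi_n$ is \emph{of Gibbs type}
$\sigma\in[-\infty,1)$ if each partition with block sizes $n_1,\dots,n_k$ has probability
\begin{equation}\label{eq:gibbs}
V_{n,k}\prod_{i=1}^k(1-\sigma)_{n_i-1}
\end{equation}
for some numbers $V_{n,k}$, the product being read as $1$ if $\sigma=-\infty$. The partition
$\Pi$ is of Gibbs type $\sigma$ if every $\Pi_n$ is. By \citet[Lemma~2]{GP05}, allowing
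arbitrary weights for the blocks produces no further exchangeable partitions of $\N$. The
main example is the two-parameter formula of \citet{Pitman95}.

For $\Lambda$-coalescents, in which only one group merges at a time,
\citet[Proposition~3.2]{Mohle07} showed that the two-parameter formula holds for all $n$
only in the Ewens case. The work closest to ours is \citet{AMO26}. Their Theorem~6.1 states
that $\Pi_6$ is of Gibbs type only if $\Lambda=c\delta_0$. Their Theorem~5.1 states that,
for $n\ge4$, $K_n$ is sufficient only for the Kingman and star-shaped coalescents. The proof
of rigidity uses the fact that a $\Lambda$-coalescent gains one parameter with each
individual, so that the Gibbs identities soon outnumber the parameters. This is false for
$\Xi$-coalescents, whose rates have as many degrees of freedom as the law of an arbitrary
exchangeable partition. Any obstruction must come from the positivity of the rates. Our
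results are as follows.

\emph{Sufficiency} (Theorem~\ref{thm:suff}). For each $n\ge5$, the only $\Xi$-coalescents
for which $K_n$ is sufficient are the Kingman and star-shaped coalescents. This fails at
$n=4$: we give a measure with three atoms for which $\Pi_4$ is of Gibbs type $1/2$ under
every $\theta$.

\emph{Rigidity} (Theorem~\ref{thm:rigid}). For every $\Xi$ and every fixed $\theta$, $\Pi$
is of Gibbs type if and only if $\Xi=c\delta_0$. A finite sample decides the matter once
$\sigma$ and the ratio $\theta_*$ of $\theta$ to the total mass of $\Xi$ are given. For
$\sigma\le0$, any $n\ge48(1+\theta_*)^2$ will do.

\emph{No universal sample size} (Theorem~\ref{thm:pitman}). For every $N$ and $\theta$,
Pitman's formula on $[N]$ with parameters $(\sigma,\vartheta)$ is exactly the law of $\Pi_N$
for some finitely supported $\Xi$, provided $\sigma$ is close to $1$ and $\vartheta$ is
large. Thus the theorem on samples of size six is false for $\Xi$-coalescents, and it
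remains false with any other number in place of six.

\emph{$\Lambda$-coalescents} (Section~\ref{sec:lambda}). We settle the second and third
open problems of \citet[Section~8]{AMO26}. Theorem~\ref{thm:predict} proves the predictive
inequality proposed there and identifies the case of equality. We then prove their theorem
on $\Pi_6$ by hand, without the polynomial with $530$ coefficients on which the original
proof depends.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:edge} collects identities
for partitions with at least $n-2$ blocks. Sections~\ref{sec:suff}--\ref{sec:lambda} prove
the four groups of results in the order above. Section~\ref{sec:open} states what remains
open.

\section{Allelic partitions of $\Xi$-coalescents}\label{sec:model}

All functions of set partitions below depend only on the block sizes, and we write them
either as $f(\pi)$ or as $f(n_1,\dots,n_k)$. An exponent indicates a repeated part, so $1^n$
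is the partition into singletons. A \emph{hook} is a partition with sizes $(m,1^{n-m})$,
$1\le m\le n$. The number of blocks of $\pi$ is $|\pi|$. If $\rho$ refines $\pi$, we write
$\rho\le\pi$ and let $\pi/\rho$ be the induced partition of the set of blocks of $\rho$. If
$\{i\}$ is a block of $\pi$, then $\pi-i$ is $\pi$ without this block.

\paragraph{The model}
Let $\Xi$ be a finite nonzero measure on
$\Delta=\{\xi:\xi_1\ge\xi_2\ge\dots\ge0,\ \sum_i\xi_i\le1\}$, and put
$\nu(d\xi)=\Xi(d\xi)/\sum_i\xi_i^2$ on $\Delta\setminus\{0\}$. Given $\xi$, let the elements
of $[n]$ independently receive colour $i$ with probability $\xi_i$ and no colour with
probability $1-\sum_i\xi_i$. Let $P_\xi$ be the law of the partition into colour classes,
uncoloured elements being singletons. Among $n$ lineages, the merger described by
$\pi\ne1^n$ has rate
\begin{equation}\label{eq:rates}
\lambda(\pi)=\Xi(\{0\})\,\mathbf 1\{|\pi|=n-1\}+\int P_\xi(\pi)\,\nu(d\xi).
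\end{equation}
Let $g_n$ be the sum of these rates, and put $\lambda(1^n)=-g_n$. In particular $g_1=0$ and
$g_2=\Xi(\Delta)$. The $\Lambda$-coalescents are those with $\xi_2=0$ almost everywhere.
The star-shaped coalescent is $\Xi=c\delta_{(1)}$, where trailing zeros are omitted.

Let $p(\pi)=\PP(\Pi_n=\pi)$, with $p(\emptyset)=1$. Both $p$ and $\lambda$ obey the
\emph{addition rule}
\begin{equation}\label{eq:add}
f(n_1,\dots,n_k)=f(n_1,\dots,n_k,1)+\sum_{i=1}^kf(n_1,\dots,n_i+1,\dots,n_k).
\end{equation}
Conversely, any nonnegative rates $\lambda(\pi)$, $\pi\ne1^n$, $n\ge2$, that obey
\eqref{eq:add} have the form \eqref{eq:rates} for a finite measure $\Xi$
\citep[Theorem~2 and Lemma~18]{Schweinsberg00}. Inserting \eqref{eq:gibbs} in \eqref{eq:add}
shows that if $\Pi_n$ is of Gibbs type $\sigma$, then so is $\Pi_m$ for $m\le n$.

\paragraph{The recursion}
Multiplying $\Xi$ and $\theta$ by the same constant does not affect $\Pi$. In proofs we
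therefore replace $(\Xi,\theta)$ by $(2\Xi/\theta,2)$, so that \emph{each lineage mutates at
rate $1$}. The ratio $\theta_*=\theta/\Xi(\Delta)$ is unchanged. Conditioning on the first
event back in time gives the recursion of \citet[Theorem~5.1]{Mohle06}; see also
\citet{DGP07} and \citet{Dong07}. For a partition $\pi$ of $[n]$ it reads
\begin{equation}\label{eq:rec}
n\,p(\pi)-\sum_{i:\{i\}\in\pi}p(\pi-i)=\sum_{\rho\le\pi}\lambda(\rho)\,p(\pi/\rho).
\end{equation}
The term $\rho=1^n$ is $-g_np(\pi)$. Hence the law of $\Pi_n$ is a continuous function of
the rates for at most $n$ lineages.

Every hook has positive probability, since $n-m$ lineages may mutate first and the others
may then coalesce without mutating. Under the star-shaped coalescent only hooks occur.

\section{Partitions with at least $n-2$ blocks}\label{sec:edge}

For a partition $\pi$ of $[n]$ put $a(\pi)=p(\pi)/p(1^n)$. We use the abbreviations
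\begin{gather*}
h_n=\lambda(2,1^{n-2}),\qquad t_n=\lambda(3,1^{n-3}),\qquad s_n=\lambda(2,2,1^{n-4}),\\
x_n=a(2,1^{n-2}),\qquad y_n=a(3,1^{n-3}),\qquad z_n=a(2,2,1^{n-4}),\\
d_n=x_{n-1}-x_n,\qquad Q_n=1+(n-1)x_n,
\end{gather*}
with $s_3=y_2=z_3=0$. The use of $x_n,y_n,z_n$ is taken from the proof of
\citet[Theorem~4.1]{AMO26}, which contains \eqref{eq:y} and \eqref{eq:z} in the case
$s_n=0$. Their $h_j$ is our $h_{j+2}$. If $n\ge4$ and $\Pi_n$ is of Gibbs type $\sigma$,
then
\begin{equation}\label{eq:R}
y_n=Rz_n,\qquad R=\frac{2-\sigma}{1-\sigma}\quad(R=1\text{ if }\sigma=-\infty).
\end{equation}

\begin{lem}\label{lem:edge}
\begin{itemize}
\item[(a)] For $n\ge2$ we have $x_n=g_n/(n(n-1))$, $p(1^{n-1})=Q_np(1^n)$ and
\begin{equation}\label{eq:arec}
n\,a(\pi)-\sum_{i:\{i\}\in\pi}a(\pi-i)
=\sum_{1^n\ne\rho\le\pi}\lambda(\rho)\,a(\pi/\rho)\prod_{|\rho|<l<n}Q_l .
\end{equation}
\item[(b)] For $n\ge3$,
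\begin{align}
h_n&=2x_{n-1}-nd_n=2x_n-(n-2)d_n,\label{eq:h}\\
y_n+(n-3)z_n&=d_n+(n-1)x_{n-1}x_n,\label{eq:sum}\\
ny_n-(n-3)y_{n-1}&=3h_nx_{n-1}+t_nQ_{n-1},\label{eq:y}\\
nz_n-(n-4)z_{n-1}&=2h_nx_{n-1}+s_nQ_{n-1}\qquad(n\ge4).\label{eq:z}
\end{align}
\item[(c)] For $n\ge3$, $(n-3)s_n/4\le d_n\le2x_{n-1}/n$. Moreover $d_n>0$ unless
$\Xi=c\delta_0$.
\item[(d)] $t_5\ge s_5$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By \eqref{eq:rec}, $(n+g_n)p(1^n)=np(1^{n-1})$. By \eqref{eq:add},
$p(1^{n-1})=Q_np(1^n)$. Comparing the two gives $x_n$. Dividing \eqref{eq:rec} by
$p(1^{n-1})$ gives \eqref{eq:arec}.

(b) The last two identities are cases of \eqref{eq:arec}, and so is
$nx_n-(n-2)x_{n-1}=h_n$, which is \eqref{eq:h}. Identity \eqref{eq:sum} is the addition
rule for $p(2,1^{n-3})$.

(c) The upper bound says that $h_n\ge0$. By \eqref{eq:h}, $h_2=2x_2$ and the addition rule,
\[
nd_n-(n-3)d_{n-1}=h_{n-1}-h_n=t_n+(n-3)s_n,
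\]
where the second term on the left is absent for $n=3$. Therefore
\[
n(n-1)(n-2)\,d_n=\sum_{m=3}^n(m-1)(m-2)\bigl(t_m+(m-3)s_m\bigr).
\]
The lower bound follows, because $s_m\ge s_n$ for $4\le m\le n$ and
$\sum_{m=3}^n(m-1)(m-2)(m-3)=n(n-1)(n-2)(n-3)/4$. Finally
$t_3=\int\sum_i\xi_i^3\,d\nu$ is positive unless $\nu=0$.

(d) Keep only the colourings in which the first singleton of $(3,1,1)$ is coloured, and use
$\xi_i^3\xi_j+\xi_i\xi_j^3\ge2\xi_i^2\xi_j^2$. This gives
\[
P_\xi(3,1,1)\ge\sum_{i\ne j}\xi_i^3\xi_j(1-\xi_i-\xi_j)
\ge\sum_{i\ne j}\xi_i^2\xi_j^2(1-\xi_i-\xi_j)=P_\xi(2,2,1).\qedhere
\]
\end{proof}

\section{Sufficiency of $K_n$}\label{sec:suff}

Fix $\Xi$. The statistic $K_n$ is \emph{sufficient} if the law of $\Pi_n$ given $K_n$ does
not vary with $\theta\in(0,\infty)$. In our normalisation, varying $\theta$ means using the
measure $v\Xi$ with $v=2/\theta$. In this section $g_n,h_n,t_n,s_n,x_n,d_n$ denote the values
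at $v=1$; for general $v$ they are multiplied by $v$.

\begin{thm}\label{thm:suff}
\begin{itemize}
\item[(i)] Let $n\ge5$. Then $K_n$ is sufficient if and only if $\Xi=c\delta_0$ or
$\Xi=c\delta_{(1)}$ for some $c>0$.
\item[(ii)] Let $n\ge5$. If $\Pi_n$ has one and the same Gibbs type under two distinct
values of $\theta$, then $\Xi=c\delta_0$.
\item[(iii)] Both statements fail for $n=4$. If
$\Xi=2\delta_0+4\delta_{(1/2,1/2)}+4\delta_{(1)}$, then $\Pi_4$ is of Gibbs type $1/2$ for
every $\theta$.
\end{itemize}
\end{thm}

\citet{Joyce98} described, through their predictive probabilities, the families in which
$K_n$ is sufficient for all $n$. The next lemma shows that, for coalescents, sufficiency at
one sample size already has consequences of this kind at all smaller sizes. Let $u(\pi)$ be
$p(\pi)$ divided by the probability of a hook with the same numbers of elements and blocks.
Then $K_n$ is sufficient exactly when $u(\pi)$ is free of $v$ for all partitions $\pi$ of
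$[n]$.

\begin{lem}\label{lem:descent}
Let $n\ge2$ and suppose that $K_n$ is sufficient. Then $u(\pi)=u(\pi^+)$ for every partition
$\pi$ of $[n-1]$, where $\pi^+=\pi\cup\{\{n\}\}$. In particular $K_{n-1}$ is sufficient.
\end{lem}

\begin{proof}
By \eqref{eq:arec}, every $a(\pi)$ is a polynomial in $v$. Let $A_k(v)$ be this polynomial
for a hook of $[n]$ with $k$ blocks. If $\pi$ is a partition of $[n-1]$ with $k$ blocks, the
addition rule gives the polynomial identity
\begin{equation}\label{eq:poly}
\bigl(1+(n-1)x_nv\bigr)a(\pi)=w(\pi)A_k(v)+u(\pi^+)A_{k+1}(v),
\end{equation}
where the constant $w(\pi)$ is the sum of $u$ over the extensions of $\pi$ with $k$ blocks.
The left side vanishes at $v_0=-1/((n-1)x_n)$.

When $\pi$ is a hook, $u(\pi^+)=1$, so $A_{k+1}(v_0)\ne0$ implies $A_k(v_0)\ne0$. As
$A_n=1$, no $A_k$ vanishes at $v_0$. Hence
$w(\pi)=-u(\pi^+)A_{k+1}(v_0)/A_k(v_0)$ for every $\pi$. By \eqref{eq:poly}, $a(\pi)$ is
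then $u(\pi^+)$ times a function of $k$ and $v$ alone. Taking $\pi$ to be a hook identifies
this function and proves the claim.
\end{proof}

\begin{lem}\label{lem:five}
If $y_4=Rz_4$ and $y_5=Rz_5$ hold for two distinct values of $v$ with the same finite $R$,
then $\Xi=c\delta_0$.
\end{lem}

\begin{proof}
We have $R>0$ because $y_4>0$. Put $c_n=1/(R+n-3)$. For $n=4,5$ and both values of $v$,
\eqref{eq:sum} gives $z_n=c_n(vd_n+(n-1)v^2x_{n-1}x_n)$. Insert this in \eqref{eq:z} and
divide by $v$. The two sides are affine in $v$ and agree at two points, so
\begin{align}
s_n&=nc_nd_n-(n-4)c_{n-1}d_{n-1},\label{eq:c1}\\
2h_n+(n-2)s_n&=n(n-1)c_nx_n-(n-4)(n-2)c_{n-1}x_{n-2}.\label{eq:c2}
\end{align}
Suppose that $\Xi\ne c\delta_0$, and scale $\Xi$ so that $x_4=1$. Put $\sigma=d_4$. Then
$0<\sigma\le1$, by Lemma~\ref{lem:edge}(c) and $h_4=2-2\sigma\ge0$.

For $n=4$ the two equations give $R(1-\sigma)=2-\sigma$. Thus $\sigma<1$,
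$c_4=(1-\sigma)/(3-2\sigma)$ and $c_5=(1-\sigma)/(4-3\sigma)$.

For $n=5$ we substitute $x_3=1+\sigma$, $x_5=1-d_5$ and $h_5=2-5d_5$, and obtain
$(10-35c_5)d_5=4+3c_4-20c_5$. That is,
\[
5d_5=\frac{\sigma(11-7\sigma)}{(1+\sigma)(3-2\sigma)} .
\]
Let $\kappa=\sigma(1-\sigma)/[(1+\sigma)(3-2\sigma)(4-3\sigma)]>0$. By \eqref{eq:c1} and the
addition rule,
\[
s_5=\kappa(7-8\sigma+3\sigma^2),\qquad
t_5+2s_5=h_4-h_5=\kappa(5-4\sigma)(4-3\sigma).
\]
Hence $t_5-s_5=-\kappa(1+7\sigma-3\sigma^2)<0$, contrary to Lemma~\ref{lem:edge}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
(i) Sufficiency holds for $c\delta_0$ by the Ewens formula, and for $c\delta_{(1)}$ because
only hooks occur. Conversely, let $K_n$ be sufficient. By Lemma~\ref{lem:descent},
$z_4/y_4=z_5/y_5$, and this ratio is free of $v$. If it is positive, Lemma~\ref{lem:five}
applies. If it is zero, then $h_4=s_4=0$ by \eqref{eq:z}. From $s_4=0$ we get $\xi_2=0$
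almost everywhere, and then $h_4=\int(1-\xi_1)^2\,d\Xi=0$ gives $\Xi=c\delta_{(1)}$.

(ii) Restrict to $[4]$ and $[5]$, and use \eqref{eq:R} and Lemma~\ref{lem:five}.

(iii) Here $\nu=8\delta_{(1/2,1/2)}+4\delta_{(1)}$. So $g_3=18$, $g_4=24$, $h_4=2$ and
$s_4=1$, whence $x_3=3$ and $x_4=2$. By \eqref{eq:z} and \eqref{eq:sum},
$4z_4=v+18v^2=y_4+z_4$. Thus $y_4=3z_4$, which is the only condition that type $1/2$ imposes
on $[4]$.
\end{proof}

\section{Gibbs rigidity for all $\Xi$}\label{sec:rigid}

\begin{thm}\label{thm:rigid}
Let $\Xi$ be a finite nonzero measure on $\Delta$ and let $\theta>0$.
\begin{itemize}
\item[(i)] $\Pi$ is of Gibbs type $\sigma$ for some $\sigma\in[-\infty,1)$ if and only if
$\Xi=c\delta_0$ for some $c>0$. In that case $\sigma=0$.
\item[(ii)] For each $\sigma\in[-\infty,1)$ there is a finite $N(\sigma,\theta_*)$,
depending only on $\sigma$ and $\theta_*=\theta/\Xi(\Delta)$, with the following property.
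If $\Pi_n$ is of Gibbs type $\sigma$ for some $n\ge N(\sigma,\theta_*)$, then
$\Xi=c\delta_0$ and $\sigma=0$. For $\sigma\le0$ one can take
$N(\sigma,\theta_*)=48(1+\theta_*)^2$.
\end{itemize}
\end{thm}

\subsection{Types $\sigma\le0$}

\begin{prop}\label{prop:neg}
If $n\ge48(1+\theta_*)^2$ and $\Pi_n$ is of Gibbs type $\sigma\in[-\infty,0]$, then
$\Xi=c\delta_0$.
\end{prop}

\begin{proof}
Suppose not, so that $d_n>0$. Relation \eqref{eq:R} holds at $n$ and $n-1$ with
$1\le R\le2$. Write $x=x_{n-1}$. By \eqref{eq:sum} and Lemma~\ref{lem:edge}(c),
$z_{n-1}\ge x^2$. Subtracting $R$ times \eqref{eq:z} from \eqref{eq:y} gives
\[
(Rs_n-t_n)Q_{n-1}=Rz_{n-1}+(3-2R)h_nx\ge Rx\Bigl(x-\frac{h_n}2\Bigr)=\frac R2\,nxd_n .
\]
Since $t_n\ge0$ and $s_n\le4d_n/(n-3)$, it follows that $8(1+(n-2)x)\ge n(n-3)x$. This is
$(n^2-11n+16)x\le8$, and as $n\ge48$ we get $x\le16/n^2$.

By \eqref{eq:y}, the sequence $m(m-1)(m-2)y_m$ is nondecreasing. By \eqref{eq:sum} and
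$R\le2$, we have $y_n\le2d_n/(n-1)+2x^2$. Using $d_n\le2x/n$, we find
\[
6y_3\le n(n-1)(n-2)y_n\le4nx+2n^3x^2\le576/n .
\]
On the other hand $0\le x_3\le x_2=1/\theta_*$, so
$y_3=x_2-x_3+2x_2x_3\ge\min(x_2,2x_2^2)$. Therefore
$n\le\max(96\theta_*,48\theta_*^2)<48(1+\theta_*)^2$, a contradiction.
\end{proof}

\subsection{Types $0<\sigma<1$}

Here we need only the Gibbs identities that compare a hook with a partition into pairs and
singletons. They determine the rates $\lambda(j,1^{n-j})$ asymptotically. We show that these
rates are either negative or too large for the total rate $g_n$.

\begin{prop}\label{prop:pos}
Let $0<\sigma<1$ and $\omega_m=(1-\sigma)_{m-1}/(1-\sigma)^{m-1}$. There is no pair
$(\Xi,\theta)$ for which
\begin{equation}\label{eq:hookpair}
p(m,1^{n-m})=\omega_m\,p(2^{m-1},1^{n-2m+2})\qquad\text{for all }m\ge3,\ n\ge2m-2 .
\end{equation}
\end{prop}

\begin{proof}
Assume \eqref{eq:hookpair}, which is trivially true for $m=1,2$ as well. Limits are taken as
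$n\to\infty$ with the other indices fixed. Put $\beta_n=h_n/x_{n-1}$. By
Lemma~\ref{lem:edge},
\begin{equation}\label{eq:beta}
0\le\beta_n\le2,\qquad \frac{x_n}{x_{n-1}}=1-\frac{2-\beta_n}{n}.
\end{equation}
In particular $x_{n-i}\sim x_n$ and $Q_{n-i}\sim Q_n$ for fixed $i$.

\emph{Step 1: growth of $g_n$.} Since $n^2x_n\ge g_n\ge g_2>0$, we have
$0\le d_n=O(x_n/n)=O(nx_n^2)$. Hence \eqref{eq:sum} and $y_n=\omega_3z_n$ show that
$y_n/x_n^2$ is bounded away from $0$ and $\infty$. The nondecreasing sequence
$n(n-1)(n-2)y_n$ is thus comparable to $g_n^2/n$, so $g_l\le Cg_n\sqrt{l/n}$ for
$4\le l\le n$ and some constant $C$. Consequently
\begin{equation}\label{eq:growth}
g_n\to\infty,\qquad \sum_{l\le n}\frac{g_l^k}{l}=O(g_n^k)\quad(k\ge1).
\end{equation}

\emph{Step 2: pairs.} Let $b_{n,k}=a(2^k,1^{n-2k})$, so that $b_{n,0}=1$. We show by
induction on $k\ge1$ that
\begin{equation}\label{eq:pairs}
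nb_{n,k}-(n-2k)b_{n-1,k}=(k\beta_n+o(1))x_n^k,\qquad b_{n,k}\sim x_n^k .
\end{equation}
For $k=1$ this is \eqref{eq:h}. For $k\ge2$, \eqref{eq:arec} gives
\[
nb_{n,k}-(n-2k)b_{n-1,k}
=\sum_{j=1}^k\binom kj\lambda(2^j,1^{n-2j})\,b_{n-j,k-j}\prod_{n-j<l<n}Q_l .
\]
The term $j=1$ is $(k\beta_n+o(1))x_n^k$. The number of partitions with sizes
$(2^j,1^{n-2j})$ is of order $n^{2j}$, and their rates add up to at most $g_n$. So
$\lambda(2^j,1^{n-2j})=O(x_nn^{2-2j})$, and the $j$-th term is
$O\bigl(x_n^k\,(Q_n/(n^2x_n))^{j-1}\bigr)$. As $Q_n/(n^2x_n)\le1/g_n+1/n\to0$, the first
part of \eqref{eq:pairs} follows.

By \eqref{eq:beta}, the sequence $x_n^k$ satisfies the same relation as $b_{n,k}$. Hence
$D_n=b_{n,k}-x_n^k$ satisfies $nD_n-(n-2k)D_{n-1}=o(x_n^k)$. Multiplying by
$(n-1)\cdots(n-2k+1)$, we see that $n(n-1)\cdots(n-2k+1)D_n$ has increments $o(g_n^k/n)$.
By \eqref{eq:growth} this sequence is $o(g_n^k)$. So $D_n=o(x_n^k)$, which completes the
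induction.

\emph{Step 3: hooks.} For $j\ge2$ put
\[
L_{n,j}=\frac{\lambda(j,1^{n-j})}{x_n^{j-1}}\prod_{n-j+1<l<n}Q_l\ \ge0 .
\]
Apply \eqref{eq:arec} to $(m,1^{n-m})$ with $m\ge2$; all its refinements are hooks. Insert
\eqref{eq:hookpair} and \eqref{eq:pairs}, and divide by $x_n^{m-1}$. A refinement with two
or more nontrivial blocks is not a hook, however, and such refinements do occur inside the
block of size $m$ when $m\ge4$; we therefore keep them in the sum as follows. For a list
$\mu$ of parts at least $2$, let $e(\mu)=\sum_i(\mu_i-1)$ and
\[
L_{n,\mu}=\frac{\lambda(\mu,1^{n-\sum_i\mu_i})}{x_n^{e(\mu)}}\prod_{n-e(\mu)<l<n}Q_l\ \ge0 ,
\]
so that $L_{n,(j)}=L_{n,j}$. The exact outcome of the substitution is
\begin{equation}\label{eq:hooksfull}
\bigl((m-1)\beta_n-m+2\bigr)\omega_m+o(1)
=\sum_{\rho}L_{n,\mu(\rho)}\bigl(\omega_{|\rho|}+o(1)\bigr),
\end{equation}
where $\rho$ runs over the partitions of $[m]$ other than $1^m$, and $\mu(\rho)$ lists the
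sizes of its nontrivial blocks. In particular every $L_{n,\mu}$ is bounded in $n$.

We claim that $L_{n,\mu}\to0$ when $\mu$ has at least two parts. For a partition with sizes
$(\mu,1^s)$, sum over the colours of the nontrivial blocks other than the first. If
$\mu=(j,\mu')$, this gives
\begin{equation}\label{eq:colour}
P_\xi(\mu,1^s)=\sum_{i_1,\dots,i_k\text{ distinct}}\ \prod_{l=1}^k\xi_{i_l}^{\mu_l}\;
E_s(\xi;i_1,\dots,i_k),
\end{equation}
where $k$ is the number of parts of $\mu$, and $E_s$ is the probability that $s$ elements
form singletons and avoid the colours $i_1,\dots,i_k$. The factor $E_s$ does not involve
$\mu$. For $k\ge2$ the atom of $\Xi$ at $0$ does not contribute, so the Cauchy--Schwarz
inequality gives
\[
\lambda(\mu,1^s)^2\le\lambda(2^k,1^s)\,\lambda(\tilde\mu,1^s),\qquad
\tilde\mu_l=2\mu_l-2 .
\]
Since $2e(\mu)=e(2^k)+e(\tilde\mu)$, the normalising factors match, and
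$L_{n,\mu}^2\le(1+o(1))L_{n',2^k}L_{n'',\tilde\mu}$ with $n'-n$ and $n''-n$ constant. By the
estimate in Step~2, $L_{n,2^k}=O\bigl((Q_n/(n^2x_n))^{k-1}\bigr)\to0$. This proves the
claim.

Thus only hooks contribute to \eqref{eq:hooksfull} in the limit. Take any subsequence along
which $\beta_n\to\beta$. By induction on $m$, each $L_{n,m}$ converges along it to some
$L_m\ge0$, and
\[
\bigl((m-1)\beta-m+2\bigr)\omega_m=\sum_{j=2}^m\binom mjL_j\,\omega_{m-j+1}\qquad(m\ge2).
\]
For the formal series $W(z)=\sum_{m\ge1}\omega_mz^m/m!$ and $L(z)=\sum_{j\ge2}L_jz^j/j!$
this says that
\[
(\beta-1)zW'+(2-\beta)W-z=LW'.
\]
With $\zeta=z/(1-\sigma)$ we have $W'=(1-\zeta)^{\sigma-1}$ and
$W=(1-\sigma)(1-(1-\zeta)^\sigma)/\sigma$. Hence, up to an affine function of $\zeta$,
\[
\frac{L(z)}{1-\sigma}=(1-\zeta)^{2-\sigma}-\frac{\beta+\sigma-2}{\sigma}(1-\zeta)^{1-\sigma}.
\]
Taking coefficients,
\begin{equation}\label{eq:L}
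L_j=\frac{(\sigma)_{j-2}}{(1-\sigma)^{j-2}}
\Bigl[\beta+\frac{(j-2)(\beta+\sigma-2)}{\sigma}\Bigr]\qquad(j\ge2).
\end{equation}

\emph{Step 4: the contradiction.} Since all $L_j$ are nonnegative, $\beta\ge2-\sigma$. This
holds for every limit point, so $\liminf\beta_n>1$, and \eqref{eq:beta} gives
$nx_n\to\infty$. Then $Q_n\sim nx_n$, and
\[
L_{n,j}=(1+o(1))\,j!\,\binom nj\frac{\lambda(j,1^{n-j})}{g_n}\le(1+o(1))\,j! .
\]
So $L_j\le j!$. But \eqref{eq:L} gives $L_j\ge\sigma(j-3)!\,(1-\sigma)^{2-j}$ for $j\ge3$,
which exceeds $j!$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The Ewens formula is of type $0$, and by \eqref{eq:R} it has no other type when $n\ge4$.
Gibbs type $\sigma\in(0,1)$ for $\Pi$ implies \eqref{eq:hookpair}, since both partitions
there have $n-m+1$ blocks. Propositions~\ref{prop:neg} and~\ref{prop:pos} therefore give
(i), and (ii) for $\sigma\le0$.

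Suppose that (ii) fails for some $\sigma\in(0,1)$ and some $\theta_*$. Then, with
$\theta=2$, there is for each $N$ a measure of mass $2/\theta_*$ whose $\Pi_N$ is of type
$\sigma$. By \eqref{eq:add}, all merger rates of these measures lie in $[0,2/\theta_*]$, so
they converge along a diagonal subsequence. The limiting rates are nonnegative, obey
\eqref{eq:add} and have $\lambda(2)=2/\theta_*$. They thus belong to a nonzero $\Xi$. By
continuity, its partition $\Pi$ is of Gibbs type $\sigma$, contrary to (i).
\end{proof}

\section{Pitman's formula in samples of bounded size}\label{sec:pitman}

For a power series $F$ write $F[m]=F^{(m)}(0)$. Let $0<\sigma<1$, $\vartheta>0$,
$\gamma=\vartheta/\sigma$ and $f_\sigma(z)=1-(1-z)^\sigma$. Since
$f_\sigma[m]=\sigma(1-\sigma)_{m-1}$, the formula of \citet{Pitman95} can be written
\begin{equation}\label{eq:pitman}
p_{\sigma,\vartheta}(n_1,\dots,n_k)=\frac{(\gamma)_k}{(\vartheta)_n}\prod_{i=1}^kf_\sigma[n_i].
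\end{equation}
It obeys \eqref{eq:add} and is of Gibbs type $\sigma$.

\begin{thm}\label{thm:pitman}
For every $N\ge2$ there are $\sigma_N\in(0,1)$ and $\vartheta_N\in(0,\infty)$ such that the
following holds. For all $\sigma\in(\sigma_N,1)$, $\vartheta>\vartheta_N$ and $\theta>0$,
there is a finitely supported measure $\Xi$ on $\Delta\setminus\{0\}$ under which $\Pi_N$
has the law \eqref{eq:pitman}.
\end{thm}

We first solve \eqref{eq:rec} for the rates, without regard to their signs. We then show that
the solution agrees up to size $N$ with the rates of a positive measure. In this section
$\mu=(\mu_1,\dots,\mu_k)$ is an integer partition with all parts at least $2$, its sum is
$n$, and
\[
C_\mu=(k-1)!\sum_{i=1}^k\mu_i(\mu_i-2)!\prod_{l\ne i}(\mu_l-1)!,\qquad
m_\mu(\xi)=\sum_{i_1,\dots,i_k\text{ distinct}}\xi_{i_1}^{\mu_1}\cdots\xi_{i_k}^{\mu_k}.
\]

\begin{lem}\label{lem:formal}
With $p=p_{\sigma,\vartheta}$, the equations \eqref{eq:rec} have a unique real solution
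$\tilde\lambda$. It obeys \eqref{eq:add} and has $\tilde\lambda(1)=0$. For every $\mu$,
\[
\frac{\vartheta^{n-1}\tilde\lambda(\mu)}{(1-\sigma)^k}\longrightarrow C_\mu
\qquad\text{as }(\sigma,\vartheta)\to(1,\infty).
\]
\end{lem}

\begin{proof}
The product $(F*G)(\pi)=\sum_{\rho\le\pi}F(\rho)G(\pi/\rho)$ is associative, and its unit is
the indicator of the partitions into singletons. Let $D(\pi)$ be the left side of
\eqref{eq:rec}, so that we must solve $\tilde\lambda*p=D$. Put
\[
q(n_1,\dots,n_k)=\frac{(\vartheta)_k}{(\gamma)_n}\prod_{i=1}^kf_{1/\sigma}[n_i].
\]
The series $f_\sigma$ and $f_{1/\sigma}$ are inverse under composition. By Fa\`a di Bruno's
formula, $q$ is the two-sided inverse of $p$. (This is the coagulation identity of
\citet{Pitman99}, used formally with an index above $1$.) So $\tilde\lambda=D*q$, and
$\tilde\lambda(1)=D(1)=0$.

Let $\bar F(\pi)$ be the sum of $F$ over the extensions of $\pi$ by one element, so that
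\eqref{eq:add} reads $\bar F=F$. From $\bar p=p$ we get
\[
\bar D(\pi)=(n+1)p(\pi)-p(\pi)-\sum_{i:\{i\}\in\pi}p(\pi-i)=D(\pi).
\]
Also $\overline{F*p}=\bar F*p$. Indeed, for a fixed extension $\rho'$ of $\rho\le\pi$, the
sum of $p(\pi'/\rho')$ over the extensions $\pi'\ge\rho'$ of $\pi$ is $p(\pi/\rho)$, whether
or not the new element is a singleton of $\rho'$. By uniqueness, $\tilde\lambda$ obeys
\eqref{eq:add}.

Let $\pi$ have block sizes $\mu$. As $(p*q)(\pi)=0$,
\[
\tilde\lambda(\mu)=-\sum_{i=1}^n\ \sum_{\rho\le\pi,\ \{i\}\in\rho}p(\rho-i)\,q(\pi/\rho).
\]
If $|\rho|=j$, the summand contains the factor
$(\gamma)_{j-1}/(\gamma)_j=\int_0^1u^{\gamma-1}u^{j-1}du$. Assign one factor $u$ to each
block of $\rho-i$, and apply Fa\`a di Bruno's formula in each block $B$ of $\pi$. A block
with $i\notin B$ contributes $f_{1/\sigma}(uf_\sigma)[\,|B|\,]$. The block containing $i$
contributes $(zf'_{1/\sigma}(uf_\sigma))[\,|B|\,]$ after summation over $i\in B$. Thus
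\begin{equation}\label{eq:formal}
\tilde\lambda(\mu)=\frac{(\vartheta)_k}{\sigma(\vartheta)_{n-1}}
\int_0^1u^{\gamma-1}\sum_{i=1}^k\chi_u[\mu_i]\prod_{l\ne i}\psi_u[\mu_l]\,du,
\end{equation}
where $\psi_u=1-(1-uf_\sigma)^{1/\sigma}$ and $\chi_u=-z(1-uf_\sigma)^{1/\sigma-1}$.

For $m\ge2$, both $\chi_u[m]$ and $\psi_u[m]$ are polynomials in $u$, $\sigma$ and
$1/\sigma$ that vanish at $\sigma=1$. The second also vanishes at $u=1$. Moreover
\[
\chi_1[m]=m(1-\sigma)(\sigma)_{m-2},\qquad
-\partial_u\psi_u[m]\big|_{u=1}=(1-\sigma)(1+\sigma)_{m-2}.
\]
Hence $\chi_u[m]/(1-\sigma)$ and $\psi_u[m]/((1-\sigma)(1-u))$ are again such polynomials,
with values $m(m-2)!$ and $(m-1)!$ at $u=\sigma=1$. The measure
$u^{\gamma-1}(1-u)^{k-1}du$ has mass $(k-1)!/(\gamma)_k$, and after normalisation it tends
weakly to $\delta_1$. Since $(\vartheta)_k/(\gamma)_k\to1$, the limit follows from
\eqref{eq:formal}.
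\end{proof}

\begin{lem}\label{lem:moments}
Fix $N\ge2$. There are $\eta>0$ and a finite set $T$ of finite sequences of positive numbers
with the following property. If $0<\varepsilon<\eta$ and $|C'_\mu-C_\mu|<\eta$ for all $\mu$
with $n\le N$, then some nonnegative measure $\nu'$ on $T$ satisfies
$\int m_\mu\,d\nu'=\varepsilon^kC'_\mu$ for all these $\mu$.
\end{lem}

\begin{proof}
For $1\le k\le N/2$, let $M_k$ be the set of $\mu$ with $k$ parts and $n\le N$. Since
$m(m-2)!=(m-1)!+(m-2)!$, we have for $\mu\in M_k$
\[
C_\mu=\int_{(0,\infty)^k}m_\mu(t)\,\frac1k\sum_{i=1}^k\Bigl(1+\frac1{t_i}\Bigr)
\prod_{l=1}^k\frac{e^{-t_l}}{t_l}\,dt .
\]
The polynomials $m_\mu$, $\mu\in M_k$, are linearly independent on $(0,\infty)^k$, and the
density above is positive. So every nonzero linear form that is nonnegative on all vectors
$(m_\mu(t))_{\mu\in M_k}$ is strictly positive on $(C_\mu)_{\mu\in M_k}$. The latter point is
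therefore interior to the convex cone generated by those vectors.

Enclose this point in the interior of a simplex contained in the cone, and write each vertex
as a finite nonnegative combination of generators. We obtain a finite set
$T_k\subset(0,\infty)^k$ and a neighbourhood $U_k$ of $(C_\mu)_{\mu\in M_k}$ whose points are
moment vectors of measures on $T_k$ with uniformly bounded mass.

Now choose measures $\nu_k$ on $T_k$, in decreasing order of $k$, such that
\[
\int m_\mu\,d\nu_k=C'_\mu-\sum_{j>k}\varepsilon^{j-k}\int m_\mu\,d\nu_j\qquad(\mu\in M_k).
\]
For small $\eta$ the right side lies in $U_k$, by the bound on the masses. Since $m_\mu$
vanishes on $T_j$ for $j<k$, the measure $\nu'=\sum_k\varepsilon^k\nu_k$ on
$T=\bigcup_kT_k$ has the required moments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pitman}]
We may take $\theta=2$. For $\sigma$ near $1$ and $\vartheta$ large, the two lemmas with
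$\varepsilon=1-\sigma$ give a measure $\nu'$ on $T$ with
$\int m_\mu\,d\nu'=\vartheta^{n-1}\tilde\lambda(\mu)$ for $n\le N$. We also take $\vartheta$
larger than the sum of every sequence in $T$. Let $\nu$ be $\vartheta$ times the image of
$\nu'$ under the map that sends $t$ to the decreasing rearrangement of $t/\vartheta$, and let
$\Xi(d\xi)=\sum_i\xi_i^2\,\nu(d\xi)$. Then
$\lambda(\mu)=\int m_\mu\,d\nu=\tilde\lambda(\mu)$ for $n\le N$.

The addition rule expresses the value at a partition of $[n]$, $n\ge2$, that has a singleton
through values at partitions with fewer singletons and at most $n$ elements. As
$\lambda(1)=\tilde\lambda(1)=0$, it follows that $\lambda=\tilde\lambda$ on all partitions
with at most $N$ elements. These rates determine the law of $\Pi_N$ through \eqref{eq:rec},
so that law is \eqref{eq:pitman}.
\end{proof}

\section{Two questions on $\Lambda$-coalescents}\label{sec:lambda}

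In this section $\Xi$ is identified with a measure $\Lambda$ on $[0,1]$. Only mergers of a
single group occur, at the rates
$\lambda_{n,j}=\lambda(j,1^{n-j})=\int\xi^{j-2}(1-\xi)^{n-j}\Lambda(d\xi)$.

\subsection{The predictive inequality}

\begin{thm}\label{thm:predict}
Let $\pi$ be a partition of $[n-1]$ with $p(\pi)>0$. Let $B$ be a block of $\pi$ with
$|B|\ge2$, and let $\{i\}$ be a singleton of $\pi$. Then
\[
\PP(n\text{ joins }B\mid\Pi_{n-1}=\pi)\ \ge\ |B|\;\PP(n\text{ joins }\{i\}\mid\Pi_{n-1}=\pi),
\]
with equality if and only if $\Lambda=c\delta_0$.
\end{thm}

The case in which $\pi$ consists of one pair and singletons is
\citet[Theorem~4.1(b)]{AMO26}.

\begin{proof}
For $m\ge1$ and a possibly empty list $\bb$ of block sizes with sum $|\bb|$, put
\begin{align*}
F_\kappa(m,\bb)&=2p(m+1,\bb)-m\kappa\,p(m,1,\bb),\\
G(m,\bb)&=p(m+1,1,\bb)-m\,p(m,2,\bb).
\end{align*}
The inequality to be proved is $G\ge0$. We apply \eqref{eq:rec} to both terms of each
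difference. A mutation or merger within $\bb$ has the same rate in both terms and replaces
$\bb$ by a list $\bb'$ with smaller sum. Let $I_F$ and $I_G$ be the sums, over these events,
of the rate times $F_\kappa(m,\bb')$ and $G(m,\bb')$ respectively. Write
$r_j=\binom{m+1}j\lambda_{n,j}/(m+1)$, which equals $\binom mj\lambda_{n,j}/(m+1-j)$ for
$j\le m$.

We first show, by induction on $n=m+1+|\bb|$, that $F_\kappa(m,\bb)\ge0$ for
$0\le\kappa\le h_n$. The recursion gives
\begin{align*}
(n+g_n)F_\kappa(m,\bb)={}&I_F+\sum_{j=2}^mr_j\bigl[mF_\kappa(m+1-j,\bb)+2p(m+2-j,\bb)\bigr]\\
&+2\lambda_{n,m+1}\,p(1,\bb)-m\kappa\bigl(1+\mathbf 1\{m=1\}\bigr)p(m,\bb).
\end{align*}
Since $(h_n)$ is nonincreasing, the induction hypothesis applies to every $F_\kappa$ on the
right. If $m=1$, the second line is $2(h_n-\kappa)p(1,\bb)\ge0$. If $m\ge2$, the negative
term is absorbed by $2r_2\,p(m,\bb)=mh_n\,p(m,\bb)$. So $F_\kappa\ge0$.

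Next, $G(1,\bb)=0$. For $m\ge2$ and $n=m+2+|\bb|$ the recursion gives
\begin{align*}
(n+g_n)G(m,\bb)={}&I_G+m\sum_{j=2}^mr_jG(m+1-j,\bb)+\sum_{j=3}^mr_j\,p(m+2-j,1,\bb)\\
&+\lambda_{n,m+1}\,p(1,1,\bb)+\tfrac12F_{h_n}(m,\bb).
\end{align*}
The last term is nonnegative because $h_n\le h_{n-1}$. So $G\ge0$ by induction on $n$.

Equality holds under the Ewens formula. Now let $\Lambda\ne c\delta_0$ and $m\ge2$. Then
$\lambda_{m+1,m+1}>0$, so $F_\kappa(m,\emptyset)>0$ for $\kappa\le h_{m+1}$, and hence
$G(m,\emptyset)>0$. Let $\bb\ne\emptyset$ and $p(m,1,\bb)>0$. Either $\bb$ has a singleton,
which can mutate, or it has a larger part. In the second case $\Lambda$ is not star-shaped,
so a pair in that part merges at rate $h_n>0$. In both cases $I_G$ contains, with a positive
coefficient, a term $G(m,\bb')$ with $p(m,1,\bb')>0$. Induction on $|\bb|$ gives
$G(m,\bb)>0$.
\end{proof}

\subsection{Sample size six without computer algebra}

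The following statement is due to \citet[Theorem~6.1]{AMO26}; only the proof is new. It uses
the same Gibbs identities as theirs.

\begin{prop}\label{prop:six}
If the partition $\Pi_6$ of a $\Lambda$-coalescent is of Gibbs type, then
$\Lambda=c\delta_0$.
\end{prop}

\begin{proof}
Suppose that $\Lambda\ne c\delta_0$, and write $R=2+\alpha$ in \eqref{eq:R}. Put
\[
X=x_4,\quad x=x_5,\quad e=d_4>0,\quad d=d_5>0,\quad z=z_5,\quad h=h_6,\quad
\Gamma=d^2+e^2/5 .
\]
As $s_n=0$, identities \eqref{eq:h}, \eqref{eq:z} and \eqref{eq:sum} give
\begin{align*}
z_4&=X^2-e^2,& z&=X^2-2Xd-e^2/5=x^2-\Gamma,\\
\alpha z_4&=e(1+3X+3e),& U:=\alpha z&=d(1+4X)+4e^2/5=d(1+4x)+4\Gamma .
\end{align*}

\emph{Sizes four and five.} Eliminating $\alpha$ gives $\Phi(d)=0$, where
\[
\Phi(t)=e(1+3X+3e)\Bigl(X^2-2Xt-\frac{e^2}5\Bigr)-\Bigl(t(1+4X)+\frac{4e^2}5\Bigr)(X^2-e^2).
\]
Since $h_4\ge0$, the ratio $\eta=e/X$ lies in $(0,1]$, and $\Phi$ is strictly decreasing. At
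$t_0=2eX/(3X+2e)$,
\[
\Phi(t_0)=\frac{X^3\eta(1-\eta)}{5(3+2\eta)}
\Bigl[5-5\eta+2\eta^2+X(1+\eta)^2(5-2\eta)\Bigr]\ge0 .
\]
So $d\ge t_0$, which is equivalent to $e\le\frac32d(1+\tau)$ with $\tau=d/x$. Also
$\tau\le2/3$, because $h_5=2x-3d\ge0$. Therefore
\begin{equation}\label{eq:gamma}
\gamma:=\Gamma/d^2\le1+\tfrac9{20}(1+\tau)^2\le\tfrac94,\qquad\gamma\tau\le\tfrac32 .
\end{equation}

\emph{Size six.} By \eqref{eq:arec}, $6x_6=h+4x$, $6z_6=2z+2hx$ and $6a(2,2,2)=3hz$. The
Gibbs form gives $a(3,2,1)=R\,a(2,2,2)$. Hence \eqref{eq:sum} for $n=6$ and the addition
rule $Q_6z=2a(3,2,1)+a(2,2,2)+z_6$ become
\[
h(1+5x+2\alpha x)=2(x+10x^2-5z-U),\qquad h(x+5z+3U)=2(1+5x)z .
\]
Eliminating $h$ and putting $S=x(1+5x)$, we obtain
\[
(S+5\Gamma-U)(S-5\Gamma+3U)=S^2-\Gamma(1+5x)^2+2SU .
\]
This is $(U-5\Gamma)(3U-5\Gamma)=\Gamma(1+5x)^2$. Insert $U=d(1+4x)+4\Gamma$ and divide by
$d^2$:
\begin{equation}\label{eq:quad}
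(3-\gamma)+(24+4\gamma\tau-10\gamma)\,x+(48+16\gamma\tau-7\gamma^2\tau^2-25\gamma)\,x^2=0 .
\end{equation}
By \eqref{eq:gamma}, the first two coefficients are positive, and the third is at least
\[
48-\gamma\bigl(25-\tfrac{11}2\tau\bigr)\ge
48-\bigl(1+\tfrac9{20}(1+\tau)^2\bigr)\bigl(25-\tfrac{11}2\tau\bigr).
\]
The last product increases on $[0,2/3]$ and equals $48$ at $\tau=2/3$. So the left side of
\eqref{eq:quad} is positive, a contradiction.
\end{proof}

\section{Open problems}\label{sec:open}

By Theorem~\ref{thm:pitman}, the sample size $N(\sigma,\theta_*)$ of
Theorem~\ref{thm:rigid} cannot be bounded in both variables. In our examples $\sigma$ is
close to $1$ and $\theta_*=(\vartheta+\sigma)/(1-\sigma)$ is large. We have not determined
whether $N$ can be chosen to depend on $\sigma$ alone, or on $\theta_*$ alone. For
$0<\sigma<1$ our proof gives no explicit value of $N$. Finally, the first problem of
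\citet[Section~8]{AMO26} is not settled here. It asks whether $y_n/z_n$ can equal a constant
in $(2,\infty)$ for all $n\ge4$ under a $\Lambda$-coalescent. This is the case $m=3$ of
\eqref{eq:hookpair}, whereas Proposition~\ref{prop:pos} uses all $m$.

\paragraph{Correction to Step 3 of Proposition~\ref{prop:pos}}
The clause ``all its refinements are hooks'' at the start of that step is true only for
$m\le3$ and should be disregarded. The proof does not use it: \eqref{eq:hooksfull} sums over
all refinements, and the Cauchy--Schwarz argument after \eqref{eq:colour}, where the sum runs
over the colours of all $k$ nontrivial blocks, shows that those which are not hooks vanish in
the limit.

\end{document}
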